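\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Eliminating Envy with Polylogarithmic Payments\\ for Non-Monotone and Changing Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy over indivisible resources can always be removed by donating resources, but sometimes only by donating all of them. It can also be removed with money. How much money is needed if a single resource changes a utility by at most one dollar? For $n$ agents with nonnegative but non-monotone utilities, the best known bound is $\OO(\sqrt{n\log n})$ dollars per agent. We reduce it to $\OO(\log^4 n)$, which determines the worst-case total payment up to a polylogarithmic factor. The same bound holds for nonpositive utilities, and for common goods and chores that interact arbitrarily. If $n$ is a prime power, then $\OO(\log^{5/2}n)$ dollars per agent suffice without any assumption on signs. Our partitions also survive changes of preferences: if all utilities later move by up to $\delta$, the same bundles can be made envy-free with an additional $\OO(\delta\log^2 n)$ dollars per agent. The proof finds a partition in which the agents' almost favorite bundles form an expander on each of a few blocks of bundles. Its main ingredient is a Morse-theoretic bound on the homology of a set containing the matrices that fail to expand.
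\end{abstract}

\section{Introduction}

Noor runs a community workshop and has to hand out its machines, rooms, and duties. The kiln is popular, except with whoever also gets the timber store. Nobody wants the night shift, yet together with the key to the roof it becomes a prize. Every division Noor tries leaves somebody envious, and giving equipment away only passes the envy on. She is willing to settle the matter in cash, but she fears a chain reaction. If Emil needs a dollar more than Fay, Gus a dollar more than Emil, and so on, then small grudges add up to a large bill. Moreover, tastes drift, so a division that is cheap today may be expensive next year.

Boehmer, Bredereck, Heeger, Knop, and Luo~\cite{BBHKL} studied how to remove envy, including envy caused by changed preferences, by donating resources. They showed that it is NP-hard to decide whether even one resource can be kept. Sometimes none can: consider two agents with the same additive utilities and pairwise distinct subset sums. Thus, donations alone give no general guarantee for exact envy-freeness.

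We ask for such a guarantee when money is available. Since the resources in our example are neither always good nor always bad, we do not assume monotonicity. Since preferences change, we want one partition that remains cheap afterwards. We show that Noor's chain reaction can be cut off after polylogarithmically many steps.

\subsection{Related Work}

Donating a few goods is a standard way to obtain envy-freeness up to any good~\cite{CGH,CKMS}. For exact envy-freeness, Halpern and Shah~\cite{HS} asked how large a subsidy is needed when marginal utilities are bounded by one. A single good shows that a total of $n-1$ may be necessary. One dollar per agent suffices for additive goods~\cite{BDNSV} and for additive goods and chores~\cite{LMS}.

For monotone utilities, Brustle et al.~\cite{BDNSV} proved a quadratic bound on the total. Kawase et al.~\cite{KMSTY} obtained $n(n-1)/2$ whenever each resource is consistently a good or a chore for each agent. Dupr\'e la Tour and Fujii~\cite{DF} reached $\OO(n^{3/2}\sqrt{\log n})$ for arbitrary utilities when $n$ is a prime power. Dupr\'e la Tour and Suzuki~\cite{DS} proved the same bound for every $n$ when all utilities are nonnegative or all are nonpositive. Very recently, $\OO(\log n)$ dollars per agent were shown to suffice for monotone utilities, with a polynomial-time algorithm~\cite{Log}. That paper poses as an open problem the improvement of the bound of~\cite{DS} for utilities that need not be monotone.

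Our proof uses several known ideas. Cutting a line of resources and rounding the cut resources independently is taken from~\cite{DF,DS,HMMS}. Chessboard complexes were used to limit the number of pieces per bundle by Joji\'c, Panina, and \v{Z}ivaljevi\'c~\cite{JPZ}. Balancing a demand matrix by a topological argument goes back to Gale~\cite{Gale}; see~\cite{AK} for the role of prime powers. Lemma~\ref{lem:product} is a product form of the Borsuk--Ulam theorems for elementary abelian groups~\cite{CP,Vol}. Bounding homology through the index of a Hessian is the method of Andreotti and Frankel~\cite{AF}.

\begin{table}[t]
\caption{Total payment sufficient for envy-freeness. The lower bound is $n-1$ in every row. Our bounds arise from a polylogarithmic bound for each agent.}
\label{tab:results}
\begin{center}
\begin{tabular}{l|l|l}
Utilities & Known & This work\\
\midrule
additive & $n-1$ \cite{BDNSV,LMS} & \\
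monotone goods & $\OO(n\log n)$ \cite{Log} & \\
nonnegative or nonpositive & $\OO(n^{3/2}\sqrt{\log n})$ \cite{DS} & $\OO(n\log^4 n)$ (Th.~\ref{thm:sep})\\
common goods and chores & $n(n-1)/2$ \cite{KMSTY} & $\OO(n\log^4 n)$ (Th.~\ref{thm:sep})\\
arbitrary, $n$ a prime power & $\OO(n^{3/2}\sqrt{\log n})$ \cite{DF} & $\OO(n\log^{5/2}n)$ (Th.~\ref{thm:pp})
\end{tabular}
\end{center}
\end{table}

\subsection{Our Contributions}

We answer the question from~\cite{Log} up to a polylogarithmic factor; see Table~\ref{tab:results}. None of our payment bounds depends on the number of resources. There are three main points.
\begin{itemize}
\item For every $n$, payments of $\OO(\log^4 n)$ per agent suffice if the resources fall into two classes, where bundles from the first class have nonnegative utility and bundles from the second have nonpositive utility (Theorem~\ref{thm:sep}). Bundles that meet both classes are unrestricted.
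\item If $n$ is a prime power, then $\OO(\log^{5/2}n)$ per agent suffices for arbitrary utilities (Theorem~\ref{thm:pp}). For other $n$, the same holds after a bounded donation (Corollary~\ref{cor:donate}).
\item The partitions in both theorems are robust. Changing every utility for every bundle by up to $\delta$ raises the payment bound by only $\OO(\delta\log^2 n)$, and the bundles merely have to be reassigned. We are not aware of a comparable combination of guarantees even for additive utilities.
\end{itemize}
Our results are existential. For monotone goods and fixed preferences, the bound of~\cite{Log} is better than ours.

The approach differs from earlier work in what it equalizes. If every agent is nearly indifferent among all bundles, then payments are small. However, this imposes about $n^2$ conditions, needs about $n$ cuts per bundle, and causes rounding errors of about $\sqrt n$. We observe that it suffices for the almost favorite bundles to form an expander. Expansion consists of exponentially many inequalities, but we show that topologically it costs no more than $n\operatorname{polylog}n$ equations. Polylogarithmically many cuts per bundle are therefore enough. We develop this in Section~\ref{sec:exp} and derive the payment bounds in Section~\ref{sec:bounds}.

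\section{Preliminaries}

\paragraph{Resource Allocation.}
There is a set $A$ of $n\ge2$ agents and a set $R$ of $m$ resources. Agent $a$ has a utility function $u_a\colon 2^R\to\RR$. Throughout, we assume that
\[
u_a(\emptyset)=0\qquad\text{and}\qquad |u_a(S\cup\{r\})-u_a(S)|\le 1\quad\text{for all }S\subseteq R,\ r\in R.
\]
An instance is \emph{sign-separated} if $R$ is the disjoint union of sets $R^+$ and $R^-$ such that, for every agent $a$,
\[
u_a(S)\ge0\ \text{ for all }S\subseteq R^+\qquad\text{and}\qquad u_a(S)\le0\ \text{ for all }S\subseteq R^-.
\]
This includes nonnegative utilities, nonpositive utilities, and all instances in which each resource is a good for everybody or a chore for everybody.

Let $J$ be a set of $n$ bundle indices. A \emph{partition} $X=(X_j)_{j\in J}$ consists of disjoint, possibly empty, bundles whose union is $R$. For a matrix $M$ we write $M(B,T)=\sum_{a\in B}\sum_{j\in T}M_{aj}$.

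\paragraph{Envy-Freeness by Payments.}
Let $w\in\RR^{A\times J}$, where $w_{aj}$ is the utility of $a$ for bundle $j$. A bijection $\sigma\colon A\to J$ and payments $p\in\RR_{\ge0}^J$ are \emph{envy-free for $w$} if
\[
w_{a\sigma(a)}+p_{\sigma(a)}\ge w_{aj}+p_j\qquad\text{for all }a\in A,\ j\in J.
\]
Only differences of payments matter. Hence subsidies in $[0,C]$ can be replaced by transfers in $[-C,C]$ that sum to zero, or by letting each agent donate at most $C$ dollars.

A partition $X$ is \emph{$(C_0,C_1)$-robust} if the following holds for every $\delta\ge0$. Whenever $|w_{aj}-u_a(X_j)|\le\delta$ for all $a$ and $j$, some bijection and some payments in $[0,C_0+C_1\delta]$ are envy-free for $w$. The case $\delta=0$ is the usual subsidy problem. Larger $\delta$ covers changed preferences, as well as donating up to $\delta$ resources from every bundle.

Envy-freeness does not imply robustness, as a variant of an example in~\cite{KMSTY} shows. Take bundles $X_1,\dots,X_n$ of $n$ resources each, and let $X_0=\emptyset$. Agent $i$ additively values each resource of $X_{i-1}\cup X_i$ at one and all others at zero. Giving $X_i$ to agent $i$ is envy-free. Now raise the utility of each agent $i\ge2$ for $X_{i-1}$ by one. The assignment remains the unique one of maximum welfare, so it is forced by (F1) below. Its payments must satisfy $p_i\ge p_{i-1}+1$, and thus $p_n\ge n-1$.

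\paragraph{Auxiliary Results.}
We fix a prime $q$. All chains $C(\cdot)$ and all homology groups are singular, with coefficients in $\FF=\FF_q$. We use the following facts.
\begin{enumerate}
\item[(F1)] A bijection $\sigma$ admits envy-free payments for $w$ if and only if it maximizes $\sum_a w_{a\sigma(a)}$~\cite{HS}.
\item[(F2)] If a function $Y$ of $\nu$ independent random variables changes by at most one when one variable changes, then $\Pr[|Y-\EE Y|\ge\tau]\le2\exp(-2\tau^2/\nu)$~\cite{McD}.
\item[(F3)] The \emph{chessboard complex} with $2s-1$ rows and $s$ columns has as simplices the sets of squares with no two in a common row or column. It is $(s-2)$-connected~\cite{BLVZ}. Hence the reduced homology of its $L$-fold join vanishes in degrees below $Ls-1$.
\item[(F4)] Let a smooth function on a manifold have compact sublevel sets and only nondegenerate critical points, each of index at most $d$. Then each regular sublevel set is homotopy equivalent to a CW complex of dimension at most $d$~\cite[\S3]{Mil}.
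\item[(F5)] Let $G\cong(\mathbb Z/q)^e$, and let $S$ be the unit sphere of a nonzero real orthogonal representation of $G$ without nonzero fixed vectors. Then $H^*(G)\to H_G^*(S)$ is not injective, because the Euler class is a nonzero element of its kernel~\cite[Ch.~III]{tD}.
\item[(F6)] For open subsets $Y_t\subseteq E_t$, let $W\subseteq\prod_tE_t$ consist of the points with some coordinate in its $Y_t$. The shuffle map $\bigotimes_t C(E_t,Y_t)\to C(\prod_tE_t,W)$ is natural and a quasi-isomorphism~\cite[Ch.~VI]{Dold}. Composition with a quasi-isomorphism is a bijection on homotopy classes of chain maps out of a bounded complex of free modules~\cite[Ch.~I]{Brown}.
\end{enumerate}

\section{Expanding Demands}\label{sec:exp}

In this section, $J$ is divided into \emph{blocks} $J_1,\dots,J_k$ of sizes $s_1,\dots,s_k$. We call $T\subseteq J$ \emph{small} if $|T\cap J_t|\le s_t/2$ for every $t$. A doubly stochastic matrix $D\in\RR_{\ge0}^{A\times J}$ is \emph{expanding} if
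\[
D(B,J\setminus T)\ge |T|/16\qquad\text{for all small }T\subseteq J\text{ and all }B\subseteq A\text{ with }|B|=|T|.
\]
It has \emph{tolerance} $\Delta$ for $w$ if $D_{aj}>0$ implies $w_{aj}\ge\max_l w_{al}-\Delta$.

We first show that an expanding matrix of small tolerance forces small payments (Section~\ref{sub:pay}). We then prove two topological lemmas (Sections~\ref{sub:morse} and~\ref{sub:product}) and use them to find such a matrix (Section~\ref{sub:construct}).

\subsection{From Expansion to Small Payments}\label{sub:pay}

A long chain of payments would contain a range of payment levels that few agents want to leave. Expansion rules this out.

\begin{lemma}\label{lem:pay}
Suppose that an expanding matrix $D$ has tolerance $\Delta>0$ for $w$, and let $r=\lceil\log_{17/16}n\rceil$. Then some bijection and some payments in $[0,k(2r+1)\Delta]$ are envy-free for $w$.
\end{lemma}

\begin{proof}
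Choose $\sigma$ of maximum welfare. Among its envy-free payments, which exist by (F1), choose $p$ with minimum sum. Then $\min_jp_j=0$. We view $F_{ij}=D_{\sigma^{-1}(i),j}$ as a flow between bundles. Since $F$ is doubly stochastic, the flow leaving any set of bundles equals the flow entering it. If $F_{ij}>0$ and $a=\sigma^{-1}(i)$, then
\[
w_{ai}+p_i\ge w_{aj}+p_j\ge w_{ai}-\Delta+p_j .
\]
Therefore,
\begin{equation}\label{eq:step}
F_{ij}>0\quad\Longrightarrow\quad p_j\le p_i+\Delta .
\end{equation}

\textbf{Step 1: Consecutive payment levels differ by at most $\Delta$.}
Suppose not. Then there is a payment $\theta$ such that $H=\{j:p_j>\theta\}$ is nonempty and all payments in $H$ exceed $\theta+\Delta$. By~\eqref{eq:step}, no flow enters $H$, so none leaves it. Each agent $a$ assigned to $H$ thus has a bundle $j\in H$ with $D_{aj}>0$. For every $l\notin H$,
\[
w_{a\sigma(a)}+p_{\sigma(a)}\ge w_{aj}+p_j>(w_{al}-\Delta)+(\theta+\Delta)\ge w_{al}+p_l .
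\]
So all payments in $H$ can be lowered by a small common amount. This contradicts the choice of $p$.

\textbf{Step 2: Every payment is close to the median of a block.}
Let $\theta$ be a payment, and put $T_\ell=\{j:|p_j-\theta|\le\ell\Delta\}$ for $\ell\ge0$. We claim that
\begin{equation}\label{eq:slab}
F(T_\ell,J\setminus T_\ell)\le|T_{\ell+1}\setminus T_\ell| .
\end{equation}
By~\eqref{eq:step}, the flow from $T_\ell$ to higher payments ends in bundles with payments in $(\theta+\ell\Delta,\theta+(\ell+1)\Delta]$. Each of these receives one unit in total. The flow from $T_\ell$ to lower payments enters the set $S=\{j:p_j<\theta-\ell\Delta\}$, so it is at most the flow leaving $S$. By~\eqref{eq:step}, the latter starts in bundles with payments in $[\theta-(\ell+1)\Delta,\theta-\ell\Delta)$. Each of these sends one unit in total. This proves~\eqref{eq:slab}.

If $T_\ell$ is small, then expansion with $B=\sigma^{-1}(T_\ell)$ and~\eqref{eq:slab} give $|T_{\ell+1}|\ge\frac{17}{16}|T_\ell|$. Since $T_0\ne\emptyset$, the set $T_r$ cannot be small. It thus contains more than half of some block $J_t$. Hence $\theta$ is within $r\Delta$ of the $\lceil s_t/2\rceil$-th smallest payment in $J_t$.

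By Step~1, the intervals $[p_j,p_j+\Delta]$ cover $[0,\max_jp_j]$. By Step~2, their union lies in $k$ intervals of length $(2r+1)\Delta$.
\end{proof}

\subsection{Matrices with a Sparse Cut}\label{sub:morse}

We now consider a single block $I$ of size $s$ with $2\le s\le n$. A \emph{test} is a pair $(B,T)$ with
\[
T\subseteq I,\qquad 1\le|T|\le s/2,\qquad B\subseteq A,\qquad |B|\le2k|T| .
\]
For a matrix $M\in\RR^{A\times I}$, let
\[
\cut_{B,T}(M)=M(A\setminus B,T)+M(B,I\setminus T),\qquad
\phi(M)=\min_{\text{tests }(B,T)}\frac{\cut_{B,T}(M)}{|T|}.
\]
Let $\Omega$ be the convex set of matrices with positive entries and all column sums equal to one. It has dimension $(n-1)s$. The next lemma is the core of the paper. It encloses the matrices with a sparse cut in a set whose homology stops at a much smaller dimension.

\begin{lemma}\label{lem:morse}
For every $\mu\in(0,1)$ there is an open set $U\subseteq\Omega$, invariant under permuting columns, such that
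\begin{enumerate}
\item[(i)] $U$ contains every $M\in\Omega$ with $\phi(M)\le3/8$ whose entries are all at least $\mu$;
\item[(ii)] $U$ contains no matrix whose columns are all equal;
\item[(iii)] $H_i(U)=0$ for all $i>d$, where $d=960\,ks\ln^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We smooth $\phi$ and add a small entropy term. The entropy makes the result strictly convex in all but $d$ directions.

\textbf{Step 1: The function.}
Let $\beta=40k\ln n$. For $1\le\ell\le s/2$, let $\mathcal T_\ell$ be the set of tests with $|T|=\ell$. Then
\[
|\mathcal T_\ell|\le s^\ell(n+1)^{2k\ell}\le n^{5k\ell},\qquad\text{so}\qquad \ln|\mathcal T_\ell|\le\beta\ell/8 .
\]
Define
\[
h_\ell(M)=-\frac1{\beta\ell}\ln\sum_{\omega\in\mathcal T_\ell}e^{-\beta\cut_\omega(M)},\qquad
h(M)=-\frac1\beta\ln\sum_{\ell}e^{-\beta h_\ell(M)} .
\]
Each of these two smoothings lowers the corresponding minimum by an amount in $[0,1/8]$. Hence $\phi-1/4\le h\le\phi$. A test with $B=\emptyset$ has cut $\ell$ on $\Omega$, so $h_\ell\le1$ on $\Omega$.

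Let $\eta=1/(8s\ln n)$ and $\varepsilon=1/(8ns\ln(1/\mu))$. With $e$ ranging over $A\times I$, put
\[
g(M)=h(M)+\eta\Big(s\ln n+\sum_eM_e\ln M_e\Big)+\varepsilon\sum_e\ln\frac1{M_e},
\qquad U=\{M\in\Omega:g(M)<3/4\}.
\]
The function $g$ is smooth and invariant under permuting columns. On $\Omega$, its second term lies in $[0,1/8]$. Its third term is nonnegative, and it is at most $1/8$ if all entries are at least $\mu$. A matrix as in (i) therefore has $g\le5/8$.

If all columns equal the probability vector $\nu$, then every test in $\mathcal T_\ell$ has cut
\[
\ell\,\nu(A\setminus B)+(s-\ell)\,\nu(B)\ge\ell .
\]
Thus $\phi\ge1$ and $g\ge3/4$, which proves (ii).

\textbf{Step 2: The Hessian.}
Fix $M\in\Omega$. We differentiate in the ambient space $\RR^{A\times I}$. Write $\cut_\omega(M)=\langle\chi_\omega,M\rangle$, where $\chi_\omega$ has entries in $\{0,1\}$. Let $\pi_\ell$ be the distribution on $\mathcal T_\ell$ proportional to $e^{-\beta\cut_\omega(M)}$. Let $\rho$ be the distribution on the sizes $\ell$ proportional to $e^{-\beta h_\ell(M)}$. With $y_\ell=\EE_{\pi_\ell}\chi_\omega$, we have $\nabla h_\ell=y_\ell/\ell$ and
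\[
\Gamma:=-\nabla^2h=\sum_\ell\rho_\ell\,\frac\beta\ell\Cov_{\pi_\ell}(\chi_\omega)+\beta\Cov_\rho(y_\ell/\ell).
\]
This matrix is positive semidefinite. Bounding variances by second moments and using $0\le y_{\ell,e}\le1$ gives
\[
\Gamma_{ee}\le2\beta\sum_\ell\rho_\ell\,y_{\ell,e}/\ell .
\]
The Shannon entropy of $\pi_\ell$ equals $\beta\,\EE_{\pi_\ell}\cut_\omega(M)-\beta\ell h_\ell(M)$, and it is at most $\ln|\mathcal T_\ell|$. Therefore,
\[
\sum_eM_e\,y_{\ell,e}=\EE_{\pi_\ell}\cut_\omega(M)\le\ell h_\ell(M)+\ell/8\le9\ell/8 .
\]
Together, these bounds give $\sum_eM_e\Gamma_{ee}\le3\beta$.

Let $S=\diag(\sqrt{M_e})$. Then $S\Gamma S$ is positive semidefinite with trace at most $3\beta$. So at most $3\beta/\eta=d$ of its eigenvalues are at least $\eta$. Since
\[
S(\nabla^2g)S=-S\Gamma S+\eta\,\mathrm{Id}+\varepsilon\diag(1/M_e),
\]
the Hessian of $g$ is positive definite on a subspace of codimension at most $d$. Its restriction to the tangent space of $\Omega$ thus has at most $d$ negative eigenvalues.

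\textbf{Step 3: The homology.}
The third term of $g$ tends to infinity at the boundary of $\Omega$, so the sublevel sets of $g$ are compact. Let $\gamma$ be a cycle in $U$ of degree $i>d$. On its compact support, $g\le3/4-4\tau$ for some $\tau>0$.

Apply Sard's theorem to the gradient of $g$ on $\Omega$. It yields a linear function $\psi$ with $|\psi|<\tau$ on $\Omega$ such that $g+\psi$ has only nondegenerate critical points. The Hessian is unchanged, so all indices are at most $d$. Choose a regular value $c\in(3/4-3\tau,\,3/4-\tau)$. The set $\{g+\psi\le c\}$ contains the support of $\gamma$ and lies in $U$. By (F4), $\gamma$ is a boundary in this set. This proves (iii).
\end{proof}

\subsection{Several Blocks at Once}\label{sub:product}

If $n$ is a prime power, then one block is enough. Otherwise, we need a Borsuk--Ulam argument inside each block and a Brouwer argument between the blocks. The next lemma combines the two. Let $\Lambda=\{\lambda\in\RR_{\ge0}^k:\sum_t\lambda_t=1\}$.

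\begin{lemma}\label{lem:product}
For each $t\in\{1,\dots,k\}$, let $G_t\cong(\mathbb Z/q)^{e_t}$ with $e_t\ge0$, let $N_t\ge1$ be an integer, and suppose that
\begin{itemize}
\item $K_t$ is a nonempty $G_t$-space with $\widetilde H_i(K_t)=0$ for $i<N_t$;
\item $E_t$ is a nonempty invariant convex set in a finite-dimensional real representation of $G_t$;
\item $Y_t\subseteq E_t$ is relatively open and invariant, contains no $G_t$-fixed point, and has $H_i(Y_t)=0$ for $i\ge N_t$.
\end{itemize}
Let $G=\prod_tG_t$ act factorwise on $Z=\Lambda\times K_1\times\dots\times K_k$, trivially on $\Lambda$, and through $G_t$ on $E_t$. Let $f_0\colon Z\to\Lambda$ and $f_t\colon Z\to E_t$ be continuous and $G$-equivariant. Suppose that $f_0(\lambda,x)_t=0$ whenever $\lambda_t=0$. Then for every $b\in\Lambda$ with positive coordinates there is a $z\in Z$ with
\[
f_0(z)=b\qquad\text{and}\qquad f_t(z)\notin Y_t\ \text{ for all }t\ge1 .
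\]
\end{lemma}

\begin{proof}
All chain maps and chain homotopies in this proof are equivariant. Let $P^t$ be a resolution of $\FF$ by finitely generated free $\FF[G_t]$-modules.

\textbf{Step 1: No chain map $P^t\to C(Y_t)$ preserves the augmentation.}
This is clear if $Y_t$ is empty. Otherwise, project orthogonally away from the fixed subspace and normalize. This maps $Y_t$ equivariantly to a sphere $S$ as in (F5). A chain map as stated would thus give an augmentation-preserving map $P^t\to C(S)$, and hence maps
\[
P^t\otimes P^t\longrightarrow P^t\otimes C(S)\longrightarrow P^t\otimes\FF=P^t
\]
with the diagonal action. Their composite is an augmentation-preserving map between free resolutions, so it is a homotopy equivalence. Applying $\Hom_{G_t}(-,\FF)$ shows that $H^*(G_t)\to H^*_{G_t}(S)$ is injective. This contradicts (F5).

\textbf{Step 2: A nontrivial chain map for each factor.}
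Let $Q^t$ be the part of $P^t$ in degrees at most $N_t$. Since $\widetilde H_i(K_t)=0$ for $i<N_t$, an augmentation-preserving chain map $\alpha_t\colon Q^t\to C(K_t)$ can be built degree by degree on free generators. Averaging an orbit gives a fixed point $c_t\in E_t$. Let $\kappa_t\colon K_t\to E_t$ be the constant map to $c_t$, and let
\[
\varphi_t\colon Q^t\to C(E_t,Y_t)=C(E_t)/C(Y_t)
\]
be induced by $(\kappa_t)_\#\alpha_t$.

We claim that $\varphi_t$ is not null-homotopic. Suppose it is. As $Q^t$ is free, a null-homotopy lifts to maps $\zeta\colon Q^t_i\to C_{i+1}(E_t)$. Then $(\kappa_t)_\#\alpha_t-\partial\zeta-\zeta\partial$ is an augmentation-preserving chain map $Q^t\to C(Y_t)$. It extends to $P^t$ degree by degree, because every cycle in $Y_t$ of degree at least $N_t$ is a boundary. This contradicts Step~1.

For the factor $\Lambda$, let $G_0$ be trivial, $E_0=\Lambda$, and $Y_0=\Lambda\setminus\{b\}$. Let $Q^0$ be $\FF$ in degree $k-1$, and let $\alpha_0\colon Q^0\to C(\Lambda,\partial\Lambda)$ send $1$ to the identity simplex. This simplex generates $H_{k-1}(E_0,Y_0)\cong\FF$. So the induced map $\varphi_0\colon Q^0\to C(E_0,Y_0)$ is not null-homotopic either.

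\textbf{Step 3: The product.}
Let $Q=\bigotimes_{t=0}^kQ^t$. Each $Q^t$ is a bounded complex of finitely generated free modules. Hence there is an isomorphism of complexes
\[
\bigotimes_{t=0}^k\Hom_{G_t}\big(Q^t,C(E_t,Y_t)\big)\cong\Hom_G\Big(Q,\bigotimes_{t=0}^kC(E_t,Y_t)\Big).
\]
The zeroth homology of a Hom-complex consists of the homotopy classes of chain maps. By the K\"unneth formula over a field, $\bigotimes_t\varphi_t$ is not null-homotopic.

Let $E=\prod_{t=0}^kE_t$, and let $W$ consist of its points with some coordinate in its $Y_t$. By (F6), composing $\bigotimes_t\varphi_t$ with the shuffle map gives a chain map $\Phi\colon Q\to C(E,W)$ that is not null-homotopic. Put
\[
Z'=\partial\Lambda\times K_1\times\dots\times K_k,\qquad f'(\lambda,x)=(\lambda,c_1,\dots,c_k).
\]
By naturality of the shuffle map, $\Phi$ factors through $f'_\#\colon C(Z,Z')\to C(E,W)$.

Now suppose that the lemma fails. Then $f=(f_0,\dots,f_k)$ maps all of $Z$ into $W$, so $f_\#\colon C(Z,Z')\to C(E,W)$ is zero. The straight-line homotopy from $f$ to $f'$ is equivariant. On $Z'$, it keeps the zeroth coordinate in $\partial\Lambda$, by the assumption on $f_0$. It is therefore a homotopy of maps $(Z,Z')\to(E,W)$. Thus $f'_\#$ is null-homotopic, and so is $\Phi$, a contradiction.
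\end{proof}

\subsection{Constructing the Partition}\label{sub:construct}

We now apply the two topological lemmas to random partitions in which each bundle has few undecided resources.

\begin{proposition}\label{prop:main}
Suppose that all block sizes are powers of the same prime $q$, where size one is allowed. Suppose also that $k=1$ or that the instance is sign-separated. Then there are a partition $X$ and an expanding matrix that has tolerance $\Delta_0=\OO(\sqrt k\log^{3/2}n)$ for $(u_a(X_j))_{a,j}$. The hidden constant is absolute.
\end{proposition}

\begin{proof}
If $k=1$, set $R^+=R$ and $R^-=\emptyset$; no signs are used in this case. Let $L=\lceil960k\ln^2n\rceil+2$.

\textbf{Step 1: Configurations.}
Let $G_t$ be an elementary abelian group of order $s_t$ acting simply transitively on $J_t$. Let $K_t$ be the $L$-fold join of the chessboard complex with $2s_t-1$ rows and column set $J_t$. By (F3), its reduced homology vanishes in degrees below $N_t=Ls_t-1$.

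A point of $K_t$ is a nonnegative matrix $x^t$ with $L(2s_t-1)$ rows and column set $J_t$, whose entries sum to one. It has at most one nonzero entry in each row and at most $L$ in each column. The group $G_t$ permutes the columns.

Each $z=(\lambda,x^1,\dots,x^k)\in Z$ defines a random partition as follows. Lay out $R^+$ as consecutive unit intervals on one segment, and $R^-$ on a second segment. Cut each segment into $k$ consecutive parts. On the first segment their lengths are proportional to $\lambda_t$. On the second they are proportional to
\[
\lambda_t^-=\min_i\lambda_i+\max\{0,\,1/k-\lambda_t\}.
\]
These numbers are never all zero. Subdivide the $t$-th part of each segment into one piece for each nonzero entry of $x^t$, in the order of the rows. The lengths are proportional to the entries, and each piece is labeled by its column.

Independently for all resources, put a resource into $X_j$ with probability equal to the length of its unit interval that carries label $j$. Let
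\[
V_{aj}(z)=\EE\,u_a(X_j).
\]
The matrix $V$ depends continuously on $z$, and $G=\prod_tG_t$ acts on it by permuting its columns.

\textbf{Step 2: Demands.}
For $j\in J_t$, let
\[
\widehat D_{aj}=\lambda_t\cdot\max\big\{0,\ V_{aj}-\max_lV_{al}+1\big\},\qquad
D_{aj}=\widehat D_{aj}\Big/\sum_l\widehat D_{al}.
\]
To see that the denominator is positive, let $j\in J_t$ maximize $V_{aj}$. If $\lambda_t>0$, we are done. Otherwise $k>1$ and $X_j\subseteq R^-$ with probability one, so $V_{aj}\le0$. Some block $t'$ has $\lambda_{t'}\ge1/k$, and then $\lambda^-_{t'}=0$. Its bundles lie in $R^+$ with probability one. They have nonnegative expected utility and so are maximizers as well.

Thus $D(z)$ is continuous and equivariant, and its rows sum to one. It has tolerance one for $V(z)$. The map $f_0(z)=(D(A,J_t)/n)_t$ is invariant, and its $t$-th coordinate vanishes whenever $\lambda_t=0$.

\textbf{Step 3: The sets to be avoided.}
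For a block of size one, let $E_t$ be a point and $Y_t=\emptyset$. Now consider a block of size $s=s_t\ge2$. Let $\xi=1/(8n^2)$. Apply Lemma~\ref{lem:morse} with $I=J_t$ and $\mu=\xi/(2n)$ to obtain $\Omega$, $U$, and $d$. Let $\mathcal W$ be the space of vectors in $\RR^{J_t}$ with sum zero, and put
\[
E_t=\mathcal W\times\Omega,\qquad Y_t=\{(y,M)\in E_t: y\ne0\text{ or }M\in U\}.
\]
Since $G_t$ is transitive on $J_t$, a fixed point of $E_t$ has $y=0$ and equal columns. So $Y_t$ has no fixed point. By (F6),
\[
H_*(E_t,Y_t)\cong H_*(\mathcal W,\mathcal W\setminus\{0\})\otimes H_*(\Omega,U).
\]
The first factor is concentrated in degree $s-1$, and the second vanishes in degrees above $d+1$. As $E_t$ is contractible, $H_i(Y_t)=0$ for $i\ge s+d$. Our choice of $L$ gives $N_t\ge s+d$.

Define $f_t(z)=(y,M)$ by
\[
y_j=D(A,\{j\})-\frac{D(A,J_t)}{s},\qquad
M_{aj}=\frac{D_{aj}+\xi}{D(A,\{j\})+n\xi}\qquad(j\in J_t).
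\]
This map is continuous and equivariant, and all entries of $M$ are at least $\mu$. Lemma~\ref{lem:product}, with $b=(s_t/n)_t$, yields a point $z$ with $f_0(z)=b$ and $f_t(z)\notin Y_t$ for all $t\ge1$. We fix this $z$.

\textbf{Step 4: The matrix $D$ is expanding.}
The columns of block $t$ have total sum $s_t$, and their sums are equal. Hence $D$ is doubly stochastic.

In a block of size at least two we therefore have $M_{aj}\le D_{aj}+\xi$. So each cut of $M$ exceeds the corresponding cut of $D$ by at most $n^2\xi=1/8$. Since $M\notin U$, Lemma~\ref{lem:morse}(i) gives $\phi(M)>3/8$. Every test $(B,T')$ for this block thus satisfies
\begin{equation}\label{eq:block}
D(A\setminus B,T')+D(B,J_t\setminus T')\ge\tfrac38|T'|-\tfrac18\ge\tfrac14|T'| .
\end{equation}

Now let $T\subseteq J$ be small and nonempty, and let $|B|=|T|$. The blocks with $|T\cap J_t|\ge|T|/(2k)$ together contain at least half of $T$. Each of them has size at least two, and $(B,T\cap J_t)$ is a test for it. Summing~\eqref{eq:block} over these blocks gives
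\[
D(A\setminus B,T)+D(B,J\setminus T)\ge|T|/8 .
\]
Both terms on the left equal $|T|-D(B,T)$. Hence $D(B,J\setminus T)\ge|T|/16$.

\textbf{Step 5: Rounding.}
Each label occurs on at most $2L$ pieces. So, for each $j$, at most $4L$ resources belong to $X_j$ with a probability strictly between zero and one. Their memberships in $X_j$ are independent, and each changes $u_a(X_j)$ by at most one. With $\tau=\sqrt{2L\ln(4n^2)}$, fact (F2) gives
\[
\Pr\big[|u_a(X_j)-V_{aj}|\ge\tau\big]\le\frac1{2n^2}.
\]
By a union bound, some outcome $X$ has all $n^2$ errors below $\tau$. For this outcome, $D$ has tolerance $\Delta_0=1+2\tau=\OO(\sqrt k\log^{3/2}n)$.
\end{proof}

\section{Payment Bounds}\label{sec:bounds}

If a matrix $w$ differs from $(u_a(X_j))$ by at most $\delta$ in each entry, then the matrix from Proposition~\ref{prop:main} has tolerance $\Delta_0+2\delta$ for $w$. By Lemma~\ref{lem:pay}, envy can then be eliminated with payments of at most
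\begin{equation}\label{eq:bound}
k(2r+1)(\Delta_0+2\delta)=\OO\big(k^{3/2}\log^{5/2}n+\delta k\log n\big)
\end{equation}
per agent. It remains to choose the blocks.

\subsection{Sign-Separated Utilities}

For an arbitrary number of agents, we use the binary expansion of $n$.

\begin{theorem}\label{thm:sep}
Every sign-separated instance has an $(\OO(\log^4n),\OO(\log^2n))$-robust partition. In particular, all resources can be allocated without envy using payments of $\OO(\log^4n)$ per agent.
\end{theorem}

\begin{proof}
Write $n$ as a sum of $k\le1+\log_2n$ powers of two. Use these as block sizes in~\eqref{eq:bound}.
\end{proof}

Both parameters are optimal up to polylogarithmic factors. A single good that everybody values at one forces payments of one dollar to $n-1$ agents. If all utilities are zero and one bundle then gains $\delta$ for everybody, the other $n-1$ agents need $\delta$ each.

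\subsection{Arbitrary Utilities}

Signs were used only to balance demand between different blocks. With a single block, they are not needed.

\begin{theorem}\label{thm:pp}
If $n$ is a prime power, then every instance has an $(\OO(\log^{5/2}n),\OO(\log n))$-robust partition. In particular, all resources can be allocated without envy using payments of $\OO(\log^{5/2}n)$ per agent.
\end{theorem}

\begin{proof}
Use~\eqref{eq:bound} with $k=1$.
\end{proof}

For the remaining values of $n$, donations let us pass to the next prime power.

\begin{corollary}\label{cor:donate}
Every instance admits an envy-free allocation with payments of $\OO(\log^{5/2}n)$ per agent after donating
\[
\OO\big(m\,n^{-0.475}+n^{0.525}\log^{5/2}n\big)
\]
resources.
\end{corollary}

\begin{proof}
Let $n'$ be the smallest prime power with $n'\ge n$. Then $n'-n=\OO(n^{0.525})$ by~\cite{BHP}. Add $n'-n$ agents with utility $u(S)=-|S|$. Theorem~\ref{thm:pp} gives an envy-free outcome with payments at most $C=\OO(\log^{5/2}n)$. Some bundle has at most $m/n'$ resources, and no added agent envies it. So each added agent holds at most $m/n'+C$ resources. Donate these resources, and remove the added agents and their payments.
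\end{proof}

\section{Conclusion}

We showed that polylogarithmic payments eliminate envy far beyond monotone utilities, and that one partition keeps this guarantee under moderate changes of preferences. Several questions remain.

For arbitrary utilities and a number of agents that is not a prime power, our polylogarithmic bound needs donations. Removing them requires another way to balance demand between blocks. We also do not know whether constant payments always suffice, even for monotone goods. Finally, our proof gives no efficient way to find a robust partition. Once it is known, however, reacting to changed preferences only requires solving an assignment problem and its dual. It would be interesting to compute such partitions in polynomial time, already for additive utilities.

\end{document}
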